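\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PS}{\textsc{PSpace}}
\newcommand{\D}[1]{\Diamond_{\mathrm{#1}}}
\newcommand{\B}[1]{\Box_{\mathrm{#1}}}
\newcommand{\gr}{\mathit{gr}}
\newcommand{\bt}{\mathsf{bot}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\peak}{\operatorname{peak}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sees}{\mathsf{see}}
\newcommand{\HS}{B\bar BD\bar DL\bar L}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\ }

\title{Cone Logic over the real plane is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

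\begin{abstract}
Montanari, Puppis, and Sala introduced Cone Logic, a modal logic of quadrants and vertical lines, and proved that its satisfiability problem over the rational plane is \PS-complete. They left open whether it is decidable over the real plane. We prove that it is \PS-complete there, with no restriction on the labellings. The same holds over the reals for the interval temporal logic of the relations `Begins', `During', `Later', and their inverses. We also show that two generalizations they proposed are undecidable, over the rationals as well as the reals: the logic of orthants in any dimension above two, and Cone Logic with one additional cone.
\end{abstract}

\section{Introduction}

Modal logics of the plane become undecidable very quickly. The standard example is Venema's Compass Logic, whose modalities move a point along horizontal and vertical lines \cite{Ven,MR}. Montanari, Puppis, and Sala \cite{MPS} isolated a large decidable fragment. In their \emph{Cone Logic} vertical moves are kept, but a move to the left or to the right only specifies a quadrant. They proved that satisfiability over $\Q\times\Q$ is \PS-complete, and they deduced the same bound for the fragment $\HS$ of Halpern and Shoham's interval logic \cite{HS} over $\Q$. Their main open problem was whether these two logics are decidable over the reals.

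The answer cannot be read off the rational case. Formulas of Cone Logic can describe monotone functions and say where they are continuous, so they are sensitive both to the completeness of the real line and to its uncountability. For other interval logics the change of domain is fatal: $A\bar AB\bar B$ is decidable over $\Q$ and undecidable over $\R$ \cite{MPS14}.

In this paper we prove that Cone Logic over $\R\times\R$ and $\HS$ over $\R$ are both \PS-complete (Theorems~\ref{thm:main} and~\ref{thm:intervals}). The proof runs as follows. A quadrant formula is true on one side of a monotone curve. A model is therefore governed by linearly many curves, and relative to them each vertical line has a short description. We read the $x$-axis as time and stretch it so that the curves become continuous. The main step is to recognize when a qualitative account of such curves, which says only how they are ordered at each time and where each of them moves, comes from actual real functions. Three first-order conditions, each about at most two curves, turn out to be enough (Theorem~\ref{thm:realize}). What remains is a satisfiability problem for Until and Since over the real line.

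The concluding section of \cite{MPS} also suggests that the results of that paper should extend to higher dimensions and to finer partitions of the plane into cones. We show that decidability is lost in both directions (Theorems~\ref{thm:dim} and~\ref{thm:cone}).

\medskip\noindent\textbf{Related work.}
The closest results over the real plane concern a single pair of opposite cones. Hirsch and Reynolds \cite{HR} proved \PS-completeness for the temporal logic of two-dimensional Minkowski spacetime with causal accessibility, and Hirsch and McLean \cite{HM} did so for slower-than-light accessibility. Both papers decompose rectangles along the boundary curves of monotone regions, and both derive results on intervals. Their two spacetime logics are fragments of Cone Logic. Our theorem covers them together, along with the other pair of quadrants and the vertical modalities.

Our description of vertical lines is adapted from the profiles of \cite{MPS}, but we do not use the decomposition trees of that paper. The upper bound rests on three published results: Kamp's expressive completeness theorem \cite{Kamp}, Reynolds' \PS\ bound for Until and Since over the reals \cite{Rey}, and Levin's theorem on closed preorders \cite{Lev}. Replacing data by their order types is a familiar technique in constraint temporal logic over discrete time \cite{DD}. Our result on dimension three parallels the undecidability of two-variable logic with three linear orders \cite{Kie}, and our result on finer cones uses the stopwatch encoding of counters from the theory of hybrid automata \cite{HKPV}.

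\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:logic} recalls the logic, and Section~\ref{sec:machinery} introduces profiles and signals. Section~\ref{sec:line} turns labelled planes into structures over a line and back. Section~\ref{sec:realize} proves the realization theorem, and Section~\ref{sec:reduction} gives the decision procedure. Section~\ref{sec:intervals} treats the interval logic, Section~\ref{sec:beyond} contains the undecidability results, and Section~\ref{sec:conclusions} lists some remaining questions.

\section{The logic}\label{sec:logic}

We use the six spatial relations of \cite{MPS}. Seen from a point $(x,y)$, a point $(x',y')$ lies in direction
\[
\begin{array}{ll@{\qquad\qquad}ll}
\mathrm{N} & \text{if } x'=x,\ y'>y, & \mathrm{S} & \text{if } x'=x,\ y'<y,\\
\mathrm{NE} & \text{if } x'>x,\ y'\ge y, & \mathrm{SE} & \text{if } x'>x,\ y'\le y,\\
\mathrm{NW} & \text{if } x'<x,\ y'\ge y, & \mathrm{SW} & \text{if } x'<x,\ y'\le y.
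\end{array}
\]
The last four directions are the \emph{quadrants}. Formulas are built from proposition letters with $\neg$, $\vee$, and one modality $\Diamond_d$ for each direction $d$. A \emph{labelling} assigns an arbitrary set of points to each letter, and $\Diamond_d\psi$ holds at a point if $\psi$ holds at some point in direction $d$ from it. A formula is \emph{satisfiable} if it holds at some point under some labelling.

We write $\Box_d$ for $\neg\Diamond_d\neg$. A \emph{column} is a vertical line, and $\D{col}=\D{N}\D{S}$ ranges over the current column. The modality $\Diamond=\D{NE}\D{SW}$ ranges over the whole plane, and $\Box$ is its dual. Since only the orders on the two axes matter, each axis can be replaced by any order isomorphic to $\R$.

\begin{example}\label{ex:graph}
The formula
\[
\gamma\;=\;\Box\D{col}\gr\;\wedge\;\Box(\gr\to\neg\D{N}\gr\wedge\neg\D{SE}\gr)
\]
says that the letter $\gr$ labels the graph of a strictly increasing function $\theta$. Given $\gamma$, the formula $\Box(\D{S}\gr\to\D{SE}\gr)$ says that $\theta$ is right-continuous, while $\Box(\gr\to\D{N}\neg\D{SE}\gr)$ says that $\theta$ jumps at every point. The latter can happen over $\Q\times\Q$. It cannot happen over $\R\times\R$, because a monotone function has only countably many jumps.
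\end{example}

\section{Basic machinery: atoms, profiles, and signals}\label{sec:machinery}

Fix a formula $\varphi$. Let $\Phi$ be the set of its subformulas and let $n=|\Phi|$. An \emph{atom} is a set $a\subseteq\Phi$ such that $\neg\psi\in a$ iff $\psi\notin a$, and $\psi\vee\psi'\in a$ iff $\psi\in a$ or $\psi'\in a$, whenever these formulas are in $\Phi$. The \emph{type} of a point in a labelled plane is the atom of the subformulas true there.

A \emph{request} is a subformula $\rho=\Diamond_d\psi$ where $d$ is a quadrant. Let $I$ be a set consisting of two indices $\bt,\tp$ and of two indices $\rho,\bar\rho$ for each request $\rho$. For $\rho=\D{NE}\psi$, the index $\rho$ will record the supremum of the heights of the $\psi$-points to the right of the current column. The index $\bar\rho$ will record the same supremum with the current column included. Each index $i$ has a sign $\varepsilon_i$. It is $-1$ for the indices of NE- and SW-requests, and $+1$ for all others.

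\medskip\noindent\textbf{Convention.}
Definitions and arguments about requests are written for the quadrant NE. Their mirror images are always included. For NW one reverses the horizontal order. For SE one reverses the vertical order, which exchanges suprema with infima and $\bt$ with $\tp$. For SW one reverses both.

\begin{definition}\label{def:profile}
A \emph{profile} consists of the following data:
\begin{itemize}
\item an integer $m$ with $1\le m\le 4n+1$, which determines the \emph{positions} $0,\dots,2m$;
\item for each $0<k<2m$, a non-empty set $C_k$ of at most $n$ atoms, which is a singleton if $k$ is even;
\item a map $\lambda$ from $I$ to the even positions, with $\lambda(\bt)=0$ and $\lambda(\tp)=2m$.
\end{itemize}
A formula $\psi$ \emph{occurs at} $k$ if $0<k<2m$ and $\psi$ belongs to an atom of $C_k$. We write $\peak(\psi)$ for the least even position such that $\psi$ occurs at no greater position. We require the following, for all $0<k<2m$ and $a\in C_k$.
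\begin{description}
\item[(P1)] A subformula $\D{N}\psi$ is in $a$ iff $\psi$ occurs at a position greater than $k$, or $k$ is odd and $\psi$ occurs at $k$. The symmetric condition holds for $\D{S}\psi$.
\item[(P2)] A request $\rho=\D{NE}\psi$ is in $a$ if $k<\lambda(\rho)$, and is not in $a$ if $k>\lambda(\rho)$.
\item[(P3)] For each request $\rho=\D{NE}\psi$ we have $\lambda(\bar\rho)=\max\{\lambda(\rho),\peak(\psi)\}$.
\end{description}
\end{definition}

Even positions stand for points of a column, and odd positions for the open segments between them. A \emph{placement} of a profile is a choice of reals $0=y_0<y_2<\dots<y_{2m}=1$ and of an atom for each $y\in(0,1)$, as follows. For even $k$, the point $y_k$ gets the atom in $C_k$. For odd $k$, the points of $(y_{k-1},y_{k+1})$ get atoms from $C_k$, each atom being used on a dense subset.

In a placement, the heights whose atom contains $\psi$ have supremum $y_{\peak(\psi)}$, where $\sup\emptyset=0$. By (P1), a subformula $\D{N}\psi$ belongs to the atom at $y$ iff $\psi$ belongs to the atom at some $y'>y$, and symmetrically for $\D{S}\psi$.

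The peak of $\psi$ need not be a value of $\lambda$, so we round it up. For $\rho=\D{NE}\psi$, let $r_\rho$ be an index $j$ that minimizes $\lambda(j)$ subject to $\lambda(j)\ge\peak(\psi)$, with ties broken by a fixed order on $I$. Call $\rho$ \emph{loose} in the profile if $\lambda(r_\rho)>\peak(\psi)$. In that case $\peak(\psi)$ is not a value of $\lambda$, so (P3) gives $\lambda(\bar\rho)=\lambda(\rho)$. Hence
\begin{equation}\label{eq:round}
\peak(\psi)\le\lambda(r_\rho)\le\lambda(\bar\rho),\qquad\text{and}\qquad \lambda(r_\rho)\le\lambda(\rho)\ \text{ if $\rho$ is loose.}
\end{equation}

\begin{definition}
A \emph{family of signals} is a family $(u_i)_{i\in I}$ of continuous functions $u_i:[0,1]\to\R$ such that each $\varepsilon_iu_i$ is non-decreasing. We call the elements of $[0,1]$ \emph{times}.
\end{definition}

The curves that occur in a model may be discontinuous. The classical device of parametrizing by total variation removes their jumps.

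\begin{lemma}\label{lem:stretch}
Let $U_i:(0,1)\to[0,1]$, for $i\in I$, be functions such that each $\varepsilon_iU_i$ is non-decreasing. There are a strictly increasing map $e:(0,1)\to[0,1]$ and a family of signals with $u_i\circ e=U_i$ for all $i$.
\end{lemma}

\begin{proof}
The map $e(x)=x+\sum_i\varepsilon_iU_i(x)$ is bounded and strictly increasing, and it satisfies $|U_i(x)-U_i(x')|\le|e(x)-e(x')|$. So $U_i\circ e^{-1}$ is monotone and $1$-Lipschitz on the image of $e$. Extend it by continuity to the closure of the image, and linearly across the gaps of that closure. Then rescale the resulting compact interval to $[0,1]$.
\end{proof}

\section{From the plane to the line}\label{sec:line}

We now replace a labelled plane by a family of signals and a set $A$ of times that stand for columns. The times outside $A$ give the signals room to pass through their jumps.

\begin{definition}\label{def:line}
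A \emph{line model} of $\varphi$ consists of a family of signals $(u_i)_{i\in I}$, a set $A\subseteq[0,1]$, and a profile $\pi_t$ for each $t\in A$, with components $m_t$ and $\lambda_t$, such that:
\begin{description}
\item[(L1)] $A$ is order-isomorphic to $\R$, and $\varphi$ occurs in some $\pi_t$;
\item[(L2)] $u_\bt$ and $u_\tp$ are constant, and $u_i(t)\le u_j(t)$ iff $\lambda_t(i)\le\lambda_t(j)$, for all $t\in A$ and $i,j\in I$.
\end{description}
For a request $\rho=\D{NE}\psi$, write $f=u_\rho$ and $h=u_{\bar\rho}$. For $t\in A$, let $G(t)=u_j(t)$, where $j$ is the index $r_\rho$ of $\pi_t$. We further require, for every request:
\begin{description}
\item[(L3)] for all $t<t'$ in $A$ there is a time $v\in[t,t']$ with $f(v)=h(v)$;
\item[(L4)] $f(t)=\sup\{G(t'):t'\in A,\ t'>t\}$ for all $t\in A$;
\item[(L5)] if $t\in A$ and $0<\lambda_t(\rho)<2m_t$, then $\rho$ occurs at $\lambda_t(\rho)$ in $\pi_t$ iff there is $t'>t$ in $A$ such that $h(t')=f(t)$ and $\psi$ occurs at $\lambda_{t'}(\bar\rho)$ in $\pi_{t'}$.
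\end{description}
\end{definition}

Both $f$ and $h$ are non-increasing. Thus \eqref{eq:round}, (L2), and (L3) imply
\begin{equation}\label{eq:chain}
G(t')\le h(t')\le f(t)\qquad\text{for all $t<t'$ in $A$.}
\end{equation}

\begin{theorem}[completeness]\label{thm:complete}
If $\varphi$ is satisfiable over the real plane, then it has a line model.
\end{theorem}

\begin{proof}
Take a labelling of $(0,1)\times(0,1)$ in which $\varphi$ holds somewhere. For a request $\rho=\D{NE}\psi$, let $g(x)$ be the supremum of the heights of the $\psi$-points in column $x$, and put
\[
U_\rho(x)=\sup_{x'>x}g(x'),\qquad U_{\bar\rho}(x)=\sup_{x'\ge x}g(x').
\]
Let $U_\bt=0$ and $U_\tp=1$. Lemma~\ref{lem:stretch} gives a map $e$ and signals $u_i$, and we take the image of $e$ as $A$.

\step{The profiles.}
Fix a column $x$. Mark the heights $U_i(x)$ for all $i\in I$. For each $\psi\in\Phi$ that holds somewhere in the column, also mark the supremum and the infimum of the heights where it holds. There are at most $4n+2$ marks, say $0=y_0<y_2<\dots<y_{2m}=1$. Define $\lambda$ by $y_{\lambda(i)}=U_i(x)$.

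For even $k$ with $0<k<2m$, let $C_k$ contain the type of $(x,y_k)$. For odd $k$, choose a non-empty set $C_k$ of at most $n$ types of points of the segment $(y_{k-1},y_{k+1})$, such that each subformula true somewhere on the segment belongs to one of them.

If $\psi$ holds somewhere on such a segment, then the supremum of its heights in the column is a mark, so it is at least $y_{k+1}$. Hence $\D{N}\psi$ holds on the whole segment. With the symmetric statement, this gives (P1). The request $\rho$ is true below height $U_\rho(x)$ and false above it, which gives (P2). Finally, $y_{\peak(\psi)}=g(x)$ and $U_{\bar\rho}(x)=\max\{U_\rho(x),g(x)\}$, which gives (P3). Let $\pi_{e(x)}$ be this profile.

\step{The conditions.}
Conditions (L1) and (L2) hold by construction. For $z'<z$ we have $U_\rho(z)\le U_{\bar\rho}(z)\le U_\rho(z')$. So $U_\rho$ and $U_{\bar\rho}$ agree at all points of continuity of $U_\rho$. These points are dense, and (L3) follows. For $x'>x$, \eqref{eq:round} gives
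\[
g(x')\le G(e(x'))\le U_{\bar\rho}(x')\le U_\rho(x).
\]
Taking suprema over $x'>x$ proves (L4). The same inequalities show that a $\psi$-point in a column $x'>x$ has height at least $U_\rho(x)$ iff its height equals both $U_{\bar\rho}(x')$ and $U_\rho(x)$. This proves (L5).
\end{proof}

\begin{theorem}[soundness]\label{thm:sound}
If $\varphi$ has a line model, then it is satisfiable over the real plane.
\end{theorem}

\begin{proof}
After an increasing affine change of values we have $u_\bt=0$ and $u_\tp=1$. For each $t\in A$ we shall choose a placement of $\pi_t$ with $y_{\lambda_t(i)}=u_i(t)$ for all $i$. Such placements exist by (L2). For a request $\rho=\D{NE}\psi$, write $g(t)$ for the height $y_{\peak(\psi)}$ in the placement at $t$. Then $g(t)\le G(t)$, with equality if $\rho$ is not loose in $\pi_t$. If $\rho$ is loose, then no position in $[\peak(\psi),\lambda_t(r_\rho))$ is a value of $\lambda_t$, so we can make $g(t)$ as close to $G(t)$ as we wish.

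\step{Choosing the placements.}
We want to achieve, for all requests and all $t\in A$,
\begin{equation}\label{eq:sup}
f(t)=\sup\{g(t'):t'\in A,\ t'>t\}.
\end{equation}
Fix a countable order-dense subset $A_0$ of $A$. A \emph{task} is a triple $(\rho,q,c)$ with $q\in A_0$, $c\in\Q$, and $c<f(q)$. It is \emph{met} if $g(t)>c$ for some $t>q$ in $A$.

By (L4), the set $W=\{t\in A:t>q,\ G(t)>c\}$ is non-empty. If $\rho$ is not loose at some $t\in W$, the task is met by every choice of placements. Otherwise \eqref{eq:round} gives $f(t)\ge G(t)>c$ for every $t\in W$. Then (L4) provides an element of $W$ greater than $t$, so $W$ is infinite.

There are countably many tasks, counting all four quadrants. We can therefore assign pairwise distinct times to the tasks of the second kind, each taken from the corresponding set $W$. At each assigned time, choose a placement that meets its task. Choose the other placements arbitrarily.

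Now \eqref{eq:sup} holds. The supremum is at most $f(t)$ by \eqref{eq:chain}. Conversely, let $c<f(t)$ be rational. By (L4) there is $t'>t$ with $G(t')>c$. Pick $q\in A_0$ with $t<q<t'$. Then $f(q)\ge G(t')>c$, so $(\rho,q,c)$ is a task, and it is met at a time greater than $t$.

\step{Atoms are types.}
The placements assign an atom to each point of $A\times(0,1)$, which is a copy of the real plane. Let a letter hold at a point iff it belongs to the atom there. We show by induction that the same is true of every formula in $\Phi$. Boolean connectives are handled by the definition of an atom, and vertical modalities by (P1).

Consider a request $\rho=\D{NE}\psi$ at a point $(t,y)$. By induction and \eqref{eq:sup}, the heights of the $\psi$-points to the right of column $t$ have supremum $f(t)$. So $\rho$ is true if $y<f(t)$ and false if $y>f(t)$, in agreement with (P2). Let $y=f(t)$. A $\psi$-point $(t',y')$ with $t'>t$ satisfies $y'\le g(t')\le h(t')\le f(t)$. It therefore witnesses $\rho$ iff $y'=h(t')=f(t)$. By (L5), such a witness exists iff $\rho$ belongs to the atom at $(t,y)$.

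By (L1), $\varphi$ belongs to the atom of some point, and so it is true there.
\end{proof}

\section{A realization property for signals}\label{sec:realize}

We next eliminate the numerical values of the signals. In this section $I$ can be any non-empty finite set with signs $\varepsilon_i\in\{-1,+1\}$.

\begin{definition}\label{def:sketch}
A \emph{sketch} consists of a total preorder $\le_t$ on $I$ for each time $t\in[0,1]$, and a set $M_i\subseteq[0,1]$ for each $i\in I$. For times $s,t$ we put
\[
\delta_i(s,t)=\begin{cases}\varepsilon_i\sgn(t-s)&\text{if $M_i$ has a point strictly between $s$ and $t$,}\\ 0&\text{otherwise.}\end{cases}
\]
The sketch is \emph{admissible} if, for all $i,j\in I$:
\begin{description}
\item[(S1)] $M_i$ has no isolated points;
\item[(S2)] the set $\{t:i\le_tj\}$ is closed;
\item[(S3)] if $i\le_sj$ and $j\le_ti$, then $\delta_j(s,t)\le\delta_i(s,t)$; if moreover $\delta_i(s,t)=\delta_j(s,t)=0$, then $j\le_si$ and $i\le_tj$.
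\end{description}
Functions $u_i:F\to\R$ \emph{realize} the sketch on a set $F\subseteq[0,1]$ if, for all $s,t\in F$ and $i,j\in I$,
\[
u_i(t)\le u_j(t)\iff i\le_tj,\qquad\qquad \sgn\bigl(u_i(t)-u_i(s)\bigr)=\delta_i(s,t).
\]
\end{definition}

\begin{theorem}[realization]\label{thm:realize}
Every family of signals realizes some admissible sketch on $[0,1]$. Conversely, every admissible sketch is realized on $[0,1]$ by a family of signals.
\end{theorem}

The proof uses the following theorem of Levin \cite{Lev}; see also \cite{Min}.

\begin{theorem}[Levin]\label{thm:levin}
Let $K$ be a compact metrizable space, and let $\preceq$ be a preorder on $K$ that is closed in $K\times K$. There is a continuous function $u:K\to\R$ such that $p\preceq q$ implies $u(p)\le u(q)$, with strict inequality if in addition $q\not\preceq p$.
\end{theorem}

To apply it, we first deal with finitely many times.

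\begin{lemma}\label{lem:finite}
An admissible sketch can be realized on every finite set of times.
\end{lemma}

\begin{proof}
\step{Two nearby times.}
By (S2), each time $s$ has a neighbourhood $N_s$ such that $i<_sj$ implies $i<_tj$ for all $t\in N_s$. We realize the sketch on $\{s,t\}$, where $t\in N_s$ and $t\ne s$. Choose integers $u_i(s)$ that are ordered according to $\le_s$.

Consider one equivalence class of $\le_s$. By (S3), on this class the function $i\mapsto\delta_i(s,t)$ is non-decreasing with respect to $\le_t$, and its zeros are all equivalent under $\le_t$. So we can choose numbers $d_i\in(-\frac12,\frac12)$ that are ordered according to $\le_t$ on this class and have $\sgn d_i=\delta_i(s,t)$. Do this for each class, and put $u_i(t)=u_i(s)+d_i$. Indices from different classes keep their strict order, as required by $t\in N_s$.

\step{Gluing.}
Let $F$ be a finite set of times. By compactness, the interval between any two consecutive elements of $F$ can be cut into finitely many closed intervals, each contained in $N_s$ for one of its own points $s$ (Cousin's lemma). Add the endpoints of these intervals and the points $s$ to $F$. We obtain times $t_0<\dots<t_l$ such that the sketch is realizable on each consecutive pair.

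Suppose that we have chosen values at $t_0,\dots,t_k$ which realize the sketch on each consecutive pair. Take a realization on $\{t_k,t_{k+1}\}$. Its values at $t_k$ are ordered in the same way as the values already chosen. Composing it with a suitable increasing bijection of $\R$ makes the two agree at $t_k$, and this gives the values at $t_{k+1}$.

Every increment of $u_i$ between consecutive times now has sign $0$ or $\varepsilon_i$. For $a<b$, the difference $u_i(t_b)-u_i(t_a)$ is therefore non-zero iff $M_i$ meets one of the intervals $(t_k,t_{k+1})$ with $a\le k<b$. By (S1), this happens iff $M_i$ meets $(t_a,t_b)$. So we have a realization on all of $\{t_0,\dots,t_l\}\supseteq F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Given signals, let $\le_t$ be their order at time $t$, and let $M_i$ be the set of times at which $u_i$ is not locally constant. By continuity and monotonicity, $u_i(s)=u_i(t)$ iff $M_i$ has no point strictly between $s$ and $t$. So the signals realize this sketch. Continuity also gives (S1) and (S2). Under the hypothesis of (S3) we have $u_j(t)-u_j(s)\le u_i(t)-u_i(s)$, with equality only if $u_i$ and $u_j$ agree at both times. This gives (S3).

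Conversely, take an admissible sketch. Let $K=I\times[0,1]$, a disjoint union of finitely many compact intervals that we call \emph{tracks}. Two points of $K$ are \emph{aligned} if they have the same time or the same track. Define a relation $\to$ on aligned points by
\[
(i,t)\to(j,t)\iff i\le_tj,\qquad\qquad (i,s)\to(i,t)\iff\delta_i(s,t)\ge0.
\]
This relation is reflexive, and any two aligned points are related in at least one direction. It is closed in $K\times K$, by (S2) and because the set $\{(s,t):\delta_i(s,t)=-1\}$ is open. Functions $u_i$ realize the sketch on $F$ precisely when
\begin{equation}\label{eq:aligned}
(i,s)\to(j,t)\iff u_i(s)\le u_j(t)
\end{equation}
for all aligned points with times in $F$. Let $\preceq$ be the transitive closure of $\to$.

\step{The closure adds no aligned pairs.}
Suppose that $p$ and $q$ are aligned and that $p=p_0\to\dots\to p_l=q$. Lemma~\ref{lem:finite} gives a realization on the times of these points. Its values do not decrease along the chain, so $p\to q$ by \eqref{eq:aligned}.

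\step{The preorder is closed.}
By the previous step, two points of a shortest chain from $p$ to $q$ that lie on the same track must be consecutive in the chain. Such a chain has at most two points on each track. Hence $\preceq$ is the $2|I|$-fold composition of $\to$ with itself. On a compact metrizable space, a composition of two closed relations is closed, being a projection of a compact set. So $\preceq$ is closed.

\step{The signals.}
Let $u$ be given by Theorem~\ref{thm:levin}, and let $p,q$ be aligned. If $p\to q$, then $u(p)\le u(q)$. Otherwise $q\to p$ and, by the first step, $p\not\preceq q$, so that $u(q)<u(p)$. Thus the continuous functions $u_i(t)=u(i,t)$ satisfy \eqref{eq:aligned} on $[0,1]$. They realize the sketch, and in particular each $\varepsilon_iu_i$ is non-decreasing.
\end{proof}

\section{Reducing Cone Logic to the logic of Until and Since}\label{sec:reduction}

We use two facts about the temporal logic with strict Until and Since over $(\R,<)$, with arbitrary valuations. Every first-order formula with one free variable, in the language of $<$ and unary predicates, is equivalent to a temporal formula \cite{Kamp}. Satisfiability of temporal formulas is in \PS\ \cite{Rey}.

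Call a sentence \emph{pointwise} if it has the form $\forall t\,\beta(t)$, where $\beta$ is a Boolean combination of unary predicates. Call it \emph{short} if it is a first-order sentence over $<$ and unary predicates whose length is at most a fixed constant. Here each predicate and each variable counts as one symbol, and the value of the constant is immaterial.

\begin{lemma}\label{lem:short}
One can decide in polynomial space whether a finite set of pointwise and short sentences has a model on $([0,1],<)$.
\end{lemma}

\begin{proof}
To pass to $(\R,<)$, relativize all quantifiers to a new predicate, and say that this predicate is a closed bounded interval with more than one point. Pointwise sentences have temporal equivalents of linear size. Up to renaming there are only finitely many short sentences, so their temporal equivalents can be kept in a fixed table. We obtain an equisatisfiable temporal formula in polynomial time.
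\end{proof}

\begin{theorem}\label{thm:main}
The satisfiability problem for Cone Logic over $\R\times\R$ is \PS-complete.
\end{theorem}

\begin{proof}
The modalities $\D{N}\D{NE}$ and $\D{S}\D{SW}$ range over two opposite open quadrants. Their logic over the real plane is already \PS-hard \cite{HM}.

For the upper bound, by Theorems~\ref{thm:complete} and~\ref{thm:sound} and Lemma~\ref{lem:short}, it suffices to construct in polynomial time a set of pointwise and short sentences that has a model iff $\varphi$ has a line model.

\step{The signals.}
We use unary predicates for the sets $M_i$ and $\{t:i\le_tj\}$. A pointwise sentence says that each $\le_t$ is a total preorder, and $O(n^2)$ short sentences express (S1)--(S3). By Theorem~\ref{thm:realize}, every family of signals gives a model of these sentences, and every model is realized by a family of signals. For such a family, the comparisons
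\begin{equation}\label{eq:allowed}
u_i(t)\le u_j(t)\qquad\text{and}\qquad u_i(s)=u_i(t)
\end{equation}
are expressed by formulas of constant length. We may use them freely from now on.

\step{The profiles.}
We use a predicate for $A$ and $O(n^3)$ predicates for a binary encoding of $\pi_t$. Checking that a string encodes a profile takes polynomial time, and so does computing its peaks and its indices $r_\rho$. Introduce a predicate for each gate of a Boolean circuit that does this. A pointwise sentence of polynomial size then says that $\pi_t$ is a profile for every $t\in A$. In the same way we define predicates for the sets
\[
R_{\rho,j}=\{t\in A: r_\rho=j\text{ in }\pi_t\},
\]
and for the properties of single profiles that appear in (L1), (L2), and (L5).

\step{Conditions (L1)--(L3).}
A short sentence says that $A$ is non-empty, densely ordered, and without endpoints. Another says that whenever $A$ meets both $[0,v]$ and $(v,1]$, its part in $[0,v]$ has a maximum or its part in $(v,1]$ has a minimum. Every gap of $A$ is determined by some $v\in[0,1]$, so this expresses that $A$ is Dedekind complete. A densely ordered subset of $[0,1]$ always has a countable order-dense subset: take one of its points from each rational interval that it meets. By Cantor's characterization of the real line, our two sentences say exactly that $A$ is isomorphic to $\R$. The rest of (L1), together with (L2) and (L3), needs only the predicates above and comparisons of the forms \eqref{eq:allowed}.

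\step{Conditions (L4) and (L5).}
These conditions compare different signals at different times. We rewrite them, assuming (L1)--(L3). Fix a request $\rho=\D{NE}\psi$, and let $E(t,w)$ be the formula
\[
\exists v\,\bigl(t\le v\le w\ \wedge\ f(t)=f(v)\ \wedge\ f(v)=h(v)\ \wedge\ h(v)=h(w)\bigr),
\]
which uses only comparisons of the forms \eqref{eq:allowed}. We claim that if $t\in A$ and $w$ lies in the topological closure of $A\cap(t,1]$, then
\begin{equation}\label{eq:E}
h(w)\le f(t),\quad\text{with equality iff }E(t,w).
\end{equation}
Indeed, the set $\{v\ge t:f(v)=h(v)\}$ is closed. By (L3) it has a least element $v_0$, and $v_0\le t'$ for all $t'\in A\cap(t,1]$. Hence $v_0\le w$, and $f(t)\ge f(v_0)=h(v_0)\ge h(w)$. If $f(t)=h(w)$, then $v_0$ witnesses $E(t,w)$. The converse is immediate.

By \eqref{eq:E}, we may replace $h(t')=f(t)$ by $E(t,t')$ in (L5), which becomes a short sentence.

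For (L4), let $Z_j(t)$ be the closure of $R_{\rho,j}\cap(t,1]$. By continuity and compactness, the supremum in (L4) is the largest of the values $u_j(w)$ with $j\in I$ and $w\in Z_j(t)$. Each of these values satisfies $u_j(w)\le h(w)\le f(t)$, by \eqref{eq:chain} and continuity. So (L4) holds at $t$ iff, for some $j\in I$,
\[
\exists w\,\bigl(w\in Z_j(t)\ \wedge\ u_j(w)=h(w)\ \wedge\ E(t,w)\bigr).
\]
For fixed $j$ this is a first-order formula of constant length, and a short sentence defines a new predicate equivalent to it. A pointwise sentence says that one of these predicates holds at each $t\in A$. This completes the construction.
\end{proof}

\section{Cone Logic and modal logics of time intervals}\label{sec:intervals}

Formulas of $\HS$ over $\R$ are evaluated at intervals $[x,y]$ with $x<y$, and letters denote arbitrary sets of intervals. From $[x,y]$, the modality $\langle B\rangle$ ranges over the intervals $[x,y']$ with $y'<y$. The modality $\langle D\rangle$ ranges over the intervals $[x',y']$ with $x<x'<y'<y$, and $\langle L\rangle$ over those with $y<x'$. The barred modalities use the inverse relations.

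As in \cite{MPS}, we identify $[x,y]$ with the point $(x,y)$, and we obtain the diagonal by straightening the graph of an increasing function. Over the reals we have to force that function to be onto.

\begin{theorem}\label{thm:intervals}
The satisfiability problem for $\HS$ over $\R$ is \PS-complete.
\end{theorem}

\begin{proof}
The lower bound holds already for $\langle D\rangle$ alone \cite{SS,Sha}. For the upper bound, take a fresh letter $\gr$ and the formula $\gamma$ of Example~\ref{ex:graph}, and let
\[
\gamma'=\gamma\wedge\Box(\D{S}\gr\to\D{SE}\gr)\wedge\Box(\D{N}\gr\to\D{NW}\gr)\wedge\Box(\D{NE}\gr\wedge\D{SW}\gr).
\]
This says that $\gr$ labels the graph of a function $\theta$ that is strictly increasing, continuous, and unbounded in both directions. Such a function is a bijection of $\R$. The map $(x,y)\mapsto(x,\theta^{-1}(y))$ preserves all six relations, so in a model of $\gamma'$ we may assume that $\gr$ labels the diagonal. Then $\iota=\D{S}\gr$ holds exactly at the intervals.

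Define a translation $\alpha\mapsto\alpha^*$ that fixes letters, commutes with Boolean connectives, and satisfies
\[
\begin{aligned}
(\langle B\rangle\alpha)^*&=\D{S}(\iota\wedge\alpha^*), &
(\langle\bar B\rangle\alpha)^*&=\D{N}\alpha^*,\\
(\langle D\rangle\alpha)^*&=\D{S}\D{SE}(\iota\wedge\alpha^*), &
(\langle\bar D\rangle\alpha)^*&=\D{N}\D{NW}\alpha^*,\\
(\langle L\rangle\alpha)^*&=\B{SE}\bigl(\gr\to\D{NE}(\iota\wedge\alpha^*)\bigr),\quad &
(\langle\bar L\rangle\alpha)^*&=\D{S}\bigl(\gr\wedge\D{S}\D{SW}(\iota\wedge\alpha^*)\bigr).
\end{aligned}
\]
By induction, $\alpha$ holds at $[x,y]$ iff $\alpha^*$ holds at $(x,y)$. The first four clauses are immediate. The clause for $\langle L\rangle$ says that for each $z\in(x,y]$ some $\alpha$-interval starts after $z$, and this is equivalent to its instance $z=y$. The clause for $\langle\bar L\rangle$ moves to $(x,x)$ and asks for an $\alpha$-interval that ends before $x$.

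So $\alpha$ is satisfiable iff $\gamma'\wedge\iota\wedge\alpha^*$ is, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{More dimensions and more cones}\label{sec:beyond}

In this section $\mathbb D$ is either $\Q$ or $\R$.

\subsection{Orthants in higher dimensions}

The \emph{orthant logic} of $\mathbb D^n$ has a modality $\Diamond_\sigma$ for each $\sigma\in\{-1,+1\}^n$. It leads from $p$ to the points $q$ with $\sgn(q_i-p_i)=\sigma_i$ for all $i$. No modality along an axis is assumed. For $n=2$ this is a fragment of Cone Logic.

A composition $\Diamond_\sigma\Diamond_{\sigma'}$ constrains exactly the coordinates on which $\sigma$ and $\sigma'$ agree. So the global modalities $\Diamond$ and $\Box$ are definable. Call a pair of coordinates a \emph{screen}. For each screen we can also define modalities $\D{ne},\D{nw},\D{se},\D{sw}$, which range over the open quadrants in these two coordinates and leave the other coordinates free. The idea of the reduction is that one screen can compare two infinite words, and three screens can close a cycle of such comparisons.

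Fix a screen. Let $(V,E)$ be a finite directed graph with no loops and no cycles of length two, and let $V_0\subseteq V$ be a set of start vertices. We use the vertices as letters, called \emph{colours}, and put $c=\bigvee V$. A point \emph{sees} the points in its se-quadrant. For $W\subseteq V$, let
\[
\sees(W)=\bigwedge_{v\in W}\D{se}v\ \wedge\bigwedge_{v\in V\setminus W}\neg\D{se}v.
\]
Let $\chi$ say that each point has at most one colour and that
\begin{gather}
\Box(c\to\neg\D{se}c)\ \wedge\ \Diamond\bigl(\textstyle\bigvee V_0\wedge\neg\D{sw}c\bigr),\label{eq:chi1}\\
\Box\Bigl(v\to\D{nw}\sees(\{v\})\wedge\bigvee_{(v,w)\in E}\D{nw}\sees(\{v,w\})\Bigr)\qquad\text{for all }v\in V.\label{eq:chi2}
\end{gather}
The formula $\chi$ holds if the coloured points form a sequence that increases strictly in both coordinates of the screen and whose colours form an infinite path from $V_0$. Indeed, any one point or any two consecutive points of such a sequence can be seen in isolation.

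Conversely, in any model of $\chi$ the coloured points are totally preordered by the componentwise order of the screen, by \eqref{eq:chi1}. The coloured points seen from a given point form a convex set in this preorder. A \emph{block} is a maximal convex set of points of one colour.

\begin{lemma}\label{lem:blocks}
In a model of $\chi$, points of different blocks differ in both coordinates of the screen. The order of the blocks has an initial segment $\beta_0<\beta_1<\cdots$ of type $\omega$, whose colours form a path from $V_0$.
\end{lemma}

\begin{proof}
Let $p\le p'$ be coloured points. If they have the same first coordinate, every point to the nw of $p'$ sees both. If they have the same second coordinate, every point to the nw of $p$ sees both. In either case \eqref{eq:chi2} shows that they have the same colour. So points of different colours differ in both coordinates, and hence so do points of different blocks. By \eqref{eq:chi1} there is then a first block $\beta_0$, and its colour is in $V_0$.

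Suppose that $\beta_0,\dots,\beta_l$ have been found, and let $p\in\beta_l$ have colour $v$. By \eqref{eq:chi2}, $p$ lies in a convex set $S$ whose set of colours is $\{v,w\}$, for some edge $(v,w)$. If $l>0$, the colour of $\beta_{l-1}$ is neither $v$ nor $w$, by the assumption on the graph. So $S$ contains nothing before $\beta_l$, and it contains a $w$-point $p'$ after $\beta_l$.

No $w$-point lies between two $v$-points of $S$. Such a point would belong to a convex set with colours $\{w,w'\}$, where $w'\notin\{v,w\}$. That set would be confined between the two $v$-points, where the colour $w'$ does not occur. It follows that all coloured points after $\beta_l$ and up to $p'$ have colour $w$. The block of $p'$ is the required $\beta_{l+1}$.
\end{proof}

\begin{theorem}\label{thm:dim}
For every $n\ge3$, satisfiability for the orthant logic is undecidable over $\Q^n$ and over $\R^n$. Over $\R^n$ it is $\Sigma^1_1$-hard.
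\end{theorem}

\begin{proof}
The infinite Post correspondence problem asks, for non-erasing morphisms $\mu,\nu:\Gamma^*\to\Sigma^*$, whether $\mu(w)=\nu(w)$ for some $w\in\Gamma^\omega$. It is undecidable \cite{Ruo}. Put $\mu_{12}=\mu$ and $\mu_{13}=\nu$, and let $\mu_{23}$ be the identity on $\Sigma^*$. A solution amounts to three infinite words with $w_j=\mu_{ij}(w_i)$ for all $1\le i<j\le3$.

\step{The formula.}
For $i<j$, the \emph{merge} of an infinite word $a_0a_1\cdots$ is
\[
a_0\,\mu_{ij}(a_0)\,a_1\,\mu_{ij}(a_1)\cdots.
\]
The displayed letters $a_l$ have \emph{sort} $i$, and the letters of their images have sort $j$. Colour each position of the merge by $(a,r,b,b')$. Here $a$ is the most recent letter of sort $i$, and $r\in\{0,\dots,|\mu_{ij}(a)|\}$ is the distance from it. The bits $b$ and $b'$ are the parities of the numbers of positions of sorts $i$ and $j$ so far, the current one included.

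These colourings are exactly the infinite paths from the vertices $(a,0,1,0)$ in the graph with edges
\[
(a,r,b,b')\to(a,r+1,b,1-b')\quad(r<|\mu_{ij}(a)|),\qquad
(a,|\mu_{ij}(a)|,b,b')\to(a',0,1-b,b').
\]
Each edge flips one bit, so there are no loops. A cycle of length two would use two edges of the same kind, and the component $r$ rules this out. Let $\chi_{ij}$ be the formula $\chi$ for this graph on the screen $(i,j)$. The three screens use disjoint sets of colours.

A colour determines a \emph{mark}, which consists of the sort of the position, its letter, and the parity bit of that sort. Take a new proposition letter for each mark. Our formula is the conjunction of $\chi_{12}$, $\chi_{13}$, $\chi_{23}$ and two global conditions. First, each point has at most one mark. Second, for each screen $(i,j)$ and each mark of sort $i$ or $j$, a point has that mark iff it has a colour of the screen that determines the mark.

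\step{From a model to a solution.}
By Lemma~\ref{lem:blocks}, the first $\omega$ blocks of each screen spell a merge. Consider either of the two screens that contain coordinate $i$. Among its first $\omega$ blocks, those of sort $i$ increase strictly in coordinate $i$, have alternating parity bits, and precede all other points of sort $i$. So they are the first $\omega$ maximal runs of equal parity among all points of sort $i$, ordered by coordinate $i$. This description does not depend on the screen. Hence both screens read the same word $w_i$ on sort $i$, and $w_j=\mu_{ij}(w_i)$ for all $i<j$.

\step{From a solution to a model.}
Take one point for each position of $w_1$, $w_2$, and $w_3$. In coordinate $i\le3$, put the points of sort $i$ at $0,1,2,\dots$. Use density to insert the points of each other sort as prescribed by the merge of that sort with sort $i$. Set any further coordinates to $0$. On the screen $(i,j)$, both coordinates now order the points of sorts $i$ and $j$ as in their merge. With the corresponding colours and marks, the formula holds.

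\step{The real case.}
The problem becomes $\Sigma^1_1$-complete if the solution must also be accepted by a given B\"uchi automaton \cite{Fin}. Replace $\Gamma$ by the set of transitions of the automaton, each mapped as the letter that it reads. In the graph for the screen $(1,2)$, keep only the start vertices and edges that are consistent with a run from an initial state. Let $\mathit{acc}$ be the disjunction of the colours whose transition enters an accepting state. On this screen, add
\[
\Box(c\to\D{ne}\mathit{acc})\ \wedge\ \Box\Bigl(\neg\D{se}c\to\D{nw}\bigvee_{|W|\le2}\sees(W)\Bigr).
\]
Both conjuncts hold in the model built above from an accepting run. For the second, note that the coloured points form an unbounded increasing sequence. A point that sees none of them sees at most two after a small move to the nw.

Conversely, take a model over $\R^n$, and suppose that some coloured point of this screen lies beyond all the blocks $\beta_l$. Let $q$ be a point whose first two coordinates are the suprema of those of $\bigcup_l\beta_l$. Then $q$ sees no coloured point. Every point to the nw of $q$ sees all but finitely many $\beta_l$, and thus at least three colours. This contradicts the second conjunct. So the $\beta_l$ exhaust the coloured points, and the first conjunct says that the run is accepting.
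\end{proof}

\subsection{One more cone in the plane}

Cut the north-east quadrant along its diagonal, and let $\D{C}$ range over the upper open half. Thus $(x',y')$ lies in direction $\mathrm C$ from $(x,y)$ iff $0<x'-x<y'-y$.

\begin{theorem}\label{thm:cone}
Satisfiability for Cone Logic extended with $\D{C}$ is undecidable over $\Q\times\Q$ and over $\R\times\R$.
\end{theorem}

\begin{proof}
We reduce the non-halting problem for deterministic two-counter machines started with empty counters \cite{Minsky}. Take a letter $e$ and eight letters called \emph{stopwatches}. For each of these nine letters $a$, require
\[
\Box(a\to\neg\D{N}a)\ \wedge\ \Box(\D{col}a\leftrightarrow\D{col}e).
\]
They then occur in the same columns, which we call \emph{active}, and $a$ has a unique height $a(x)$ in each active column $x$. Require also $\Box(e\to\neg\D{SE}e)$, so that $e(x)$ is strictly increasing. For each stopwatch $a$, require
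\[
\Box(a\to\neg\D{S}\D{SE}a\wedge\neg\D{C}a),
\]
so that $a(x)$ is non-decreasing and $a(x)-x$ is non-increasing.

The formula $\D{col}\bigl(\D{SE}(e\wedge\psi)\wedge\neg\D{S}\D{SE}e\bigr)$ holds in column $x$ iff there is a lowest $e$-point to the right of $x$ and it satisfies $\psi$. Equivalently, there is a next active column $x^+$, and $\psi$ holds at its $e$-point. If $x$ is active and $x^+$ exists, the monotonicity conditions give the following equivalences in column $x$:
\[
\begin{array}{lcll}
\D{col}(a\wedge\D{SE}a)&\iff&a(x^+)=a(x)&\text{($a$ \emph{stops})},\\[2pt]
\D{col}(a\wedge\B{S}\D{C}a)&\iff&a(x^+)-a(x)=x^+-x&\text{($a$ \emph{runs})},\\[2pt]
\D{col}(a\wedge b)&\iff&a(x)=b(x)&\text{($a$ and $b$ \emph{tie})}.
\end{array}
\]
For the second line, $\B{S}\D{C}a$ says that the supremum of $a(x')-x'$ over active $x'>x$ is at least $a(x)-x$, and this supremum is attained at $x^+$.

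Give each $e$-point exactly one machine state and one parity bit. Require that every active column has a next one, of the opposite parity. Four stopwatches $a_0,b_0,a_1,b_1$ make the steps equal. In a column of parity $l$, we require that $a_l$ and $b_l$ tie, $a_l$ runs, and $b_l$ stops. In a column of the other parity, $a_l$ stops and $b_l$ runs. The ties force any two consecutive steps to have the same length.

Each counter is the difference of two of the remaining stopwatches, in units of the step length. An increment runs the first of them, a decrement runs the second, and otherwise they stop. A zero test is a tie. We can thus require each active column to execute the instruction of its state, and the next column to carry the resulting state. Finally, we forbid the halting state, and we require some active column to have the initial state and both counters zero.

In a model, the successive active columns starting from this one follow an infinite computation. Conversely, an infinite computation gives a model whose active columns are $0,1,2,\dots$, with $e(x)=x$ and integer stopwatch values.
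\end{proof}

\section{Conclusions}\label{sec:conclusions}

Cone Logic and the interval logic $\HS$ are \PS-complete over the reals, just as they are over the rationals. The reason is that a model is controlled by few monotone curves, and the realizability of such curves can be checked two at a time. Decidability does not survive a third dimension or the splitting of a quadrant.

Our undecidability proofs leave two questions open. The proof of Theorem~\ref{thm:cone} uses the vertical modalities of Cone Logic, so it does not cover a logic whose only modalities are six or more open cones in the plane. The proof of Theorem~\ref{thm:dim} uses several pairs of opposite orthants. It does not settle the case of a single pair, nor the conjecture of \cite{HR} that the temporal logics of higher-dimensional Minkowski spacetimes are undecidable.

\end{document}
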